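\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sph}{\mathbf{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\CK}{\mathcal{C}(K)}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\bri}{bri}
\DeclareMathOperator{\bra}{bra}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title[Short proofs for Milnor's inequality and elastic knots]{Short proofs for Milnor's inequality and circular elastic knots}
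\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, mutually independent proofs of two recent theorems. The first is Miura's extension of Milnor's inequality to the $C^1$-closure of a knot class. Using two opposite shears of space, we show that every height function on a limit curve has at least twice as many critical points as the bridge index. The second is the theorem of Miura and Reiter--von der Mosel that elastic knots are multiply covered circles when the bridge and braid indices agree. We obtain it directly from the classical inequality for embedded curves.
\end{abstract}

\maketitle

\section{Introduction}

A knotted elastic wire tends to lower its bending energy until it touches itself. Its limiting shape as the thickness vanishes is in general not embedded, and the question is what this shape retains of the knot type.

We work in the model of Gerlach--Reiter--von der Mosel \cite{GRM}. Let $\T:=\R/\Z$, with distance $d$, and let $K$ be a tame knot class. Denote by $\CK$ the set of unit-speed embeddings in $H^2(\T;\R^3)$ that represent $K$. For a regular closed curve $\gamma$ with length $\Len[\gamma]$ and curvature vector $\kappa$, the bending energy, the ropelength, and the penalized energy are
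\[
 \B[\gamma]:=\int_\gamma|\kappa|^2\,ds,\qquad
 \Rop[\gamma]:=\frac{\Len[\gamma]}{\Delta[\gamma]},\qquad
 \E_\vartheta[\gamma]:=\B[\gamma]+\vartheta\Rop[\gamma].
\]
Here the thickness $\Delta[\gamma]$ is the infimum of the circumradii of all triples of distinct points on the curve \cite{GM}. By the law of sines, the circumradius is
\begin{equation}\label{eq:rad}
 \rad(p_1,p_2,p_3)=\frac{|p_3-p_1|}{2\sin\alpha},
\end{equation}
where $\alpha$ is the angle between $p_2-p_1$ and $p_3-p_2$. For each $\vartheta>0$, the energy $\E_\vartheta$ attains its minimum on $\CK$ \cite[Theorem~2.1]{GRM}.

\begin{definition}[Elastic knot]
An \emph{elastic knot} for $K$ is a $C^1$ limit of minimizers $\gamma_{\vartheta_j}\in\CK$ of $\E_{\vartheta_j}$, where $\vartheta_j\to0$.
\end{definition}

Write $\bri(K)$ for the bridge index and $\bra(K)$ for the braid index. The following theorem is due to Miura \cite{Miura} and Reiter--von der Mosel \cite{RvM1}.

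\begin{theorem}[Circular elastic knots]\label{thm:main}
If $\bri(K)=\bra(K)=a$, then the $a$-fold covered circle is the only elastic knot for $K$, up to Euclidean isometries.
\end{theorem}

Its first proof rests on an extension of Milnor's inequality, Theorem~\ref{thm:milnor} below, which is the main contribution of \cite{Miura}. This paper gives a short proof of each of the two theorems. Neither proof uses the other.

\subsection{Background}

Theorem~\ref{thm:main} was predicted by Gallotti--Pierre-Louis \cite{GPL}. It was stated as a conjecture in \cite{GRM} and proved there for $(2,q)$-torus knots. Reiter--von der Mosel \cite{RvM1} proved the general case under the hypothesis that Milnor's inequality survives in the $C^1$-closure of $\CK$. This hypothesis gives strong $H^2$ convergence of the minimizers to a curve of constant curvature. A thickness estimate for perturbed minimizers shows that the limit is a critical point of $\Len\B$, and constant curvature makes the Euler--Lagrange equation linear. Miura \cite{Miura} verified the hypothesis. In a second proof, Reiter--von der Mosel \cite{RvM2} replaced it by a strong compactness theorem for minimizing sequences, obtained by analyzing a defect measure on the contact set.

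We keep two ideas from these works. One is the comparison with thin closed braids, introduced for torus knots in \cite[Section~5]{GRM} and generalized in \cite[Section~4]{RvM1}. The other, from \cite{RvM1}, is to perturb a minimizer freely at a scale below its thickness. The new step is to insert the perturbed curve $\eta$ into
\begin{equation}\label{eq:key}
 (2\pi\bri(K))^2\le\int_\T|\eta''|^2\,dt\int_\T|\eta'|^{-2}\,dt,
\end{equation}
a consequence of the classical Milnor inequality, instead of into $\E_\vartheta$. The first-order term of \eqref{eq:key} at a unit-speed curve is already a linear equation, so it passes to weak limits. We therefore need no closure inequality, no strong compactness, no constancy of curvature, and no thickness bound for the perturbed curves.

\subsection{Extension of Milnor's inequality}

The total curvature $\TC[\gamma]$ of a regular $C^1$ closed curve equals the length of its unit tangent $T=\gamma'/|\gamma'|$ in $\Sph$ \cite[Proposition~3.1]{Sullivan}. For $v\in\Sph$, let $\mu[\gamma,v]$ be the number of local maxima of $\langle\gamma,v\rangle$. The bridge index is the minimum of $\mu[\eta,v]$ over all $v$ and all smooth embeddings $\eta$ representing $K$. Milnor's inequality \cite{Milnor} says that such embeddings satisfy
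\begin{equation}\label{eq:classical}
 \TC[\eta]\ge2\pi\bri(K).
\end{equation}

\begin{theorem}[{Miura \cite[Theorem~1.3]{Miura}}]\label{thm:milnor}
Let $\gamma:\T\to\R^3$ be a regular $C^1$ curve which is a $C^1$ limit of $C^1$ embeddings representing $K$. Then $\TC[\gamma]\ge2\pi\bri(K)$.
\end{theorem}

Earlier, the bound $4\pi$ for nontrivial $K$ was proved in \cite[Theorem~A.1]{GRM}, and Wacker \cite{Wacker} treated limits with finitely many isolated self-intersections. For limits of class $H^2$, the theorem also follows from the recovery theorem in \cite[Appendix~A]{RvM2}.

We follow Miura's strategy of working in one direction at a time. He discards several null sets of directions, so that all branches through a critical point of the height have a common tangent line and the same type of extremum, and then contracts these branches inside a cylinder. We count critical points instead of maxima. Set
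\[
 Z_v:=\{t\in\T:\langle\gamma'(t),v\rangle=0\}.
\]
The resulting estimate has no exceptional directions.

\begin{theorem}[Pointwise estimate]\label{thm:pointwise}
For $\gamma$ as in Theorem~\ref{thm:milnor} and every $v\in\Sph$, we have $\#Z_v\ge2\bri(K)$.
\end{theorem}

The proof applies two opposite shears of $\R^3$ to a nearby representative of $K$. The two sheared knots have exactly $\#Z_v$ maxima between them. A shear is injective on the whole space, so the self-intersections of $\gamma$ never have to be examined.

Throughout we use the standard \emph{$C^1$-stability} of knot classes: all curves sufficiently $C^1$-close to a regular $C^1$ embedding are regular embeddings of the same knot class \cite[Corollary~1.5]{Blatt}. Thus the class is constant along $C^1$-continuous paths of regular embeddings, and representatives may be mollified. In particular, \eqref{eq:classical} holds for regular $H^2$ embeddings.

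Section~\ref{sec:milnor} proves Theorems~\ref{thm:pointwise} and~\ref{thm:milnor}, and Section~\ref{sec:circle} proves Theorem~\ref{thm:main}.

\section{Milnor's inequality in the \texorpdfstring{$C^1$}{C1}-closure}\label{sec:milnor}

\subsection{Two opposite shears}

We start with the count of critical points.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
We may assume that $Z_v=\{t_1,\dots,t_n\}$ is finite. The vectors $\gamma'(t_i)$ are nonzero and orthogonal to $v$. Hence there are Euclidean coordinates in which $v=(0,0,1)$ and $\gamma=(x,y,z)$ satisfies $x'(t_i)\ne0$ for all $i$.

\emph{Step 1: Choice of a representative.}
Put $\xi_i:=x(t_i)$; these numbers need not be distinct. Take pairwise disjoint closed intervals $I_i$ centered at $t_i$, so short that $x'\neq0$ on $I_i$ and $x(I_i)\cap\{\xi_1,\dots,\xi_n\}=\{\xi_i\}$. By compactness, there is $\varepsilon>0$ with
\begin{equation}\label{eq:outside}
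 |z'|>\varepsilon|x'|\quad\text{on }A:=\T\setminus\bigcup_i\operatorname{int}I_i.
\end{equation}
Let $U:=\bigcup_i[\xi_i-r,\xi_i+r]$. For small $r>0$, the interval $x(I_i)$ contains one component of $U$ in its interior and misses the others. Thus $J_i:=I_i\cap x^{-1}(U)$ is a closed interval in the interior of $I_i$. It is a neighborhood of $t_i$ and shrinks to $t_i$ as $r\to0$. Since $z'(t_i)=0$, we can fix $r$ so that
\begin{equation}\label{eq:inside}
 |z'|<\varepsilon|x'|\quad\text{on }J_i,\qquad
 z'\ne0\quad\text{on }\overline{I_i\setminus J_i}.
\end{equation}

Now keep $I_i$, $\varepsilon$, and $U$ fixed. Under a $C^1$-small change of the curve, $x'$ stays nonzero on $I_i$, the interval $x(I_i)$ keeps its position relative to $U$, and the endpoints of $J_i$ move continuously. Hence \eqref{eq:outside} and \eqref{eq:inside} persist. They therefore hold for some smooth embedding $\eta$ representing $K$. From here on, $x,y,z$ and $J_i$ refer to $\eta$. We may also assume that $\eta$ is affine near the $2n$ endpoints of the $J_i$. Indeed, gluing in the tangent lines with a cutoff at a small scale is a $C^1$-small change that does not move these endpoints.

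\emph{Step 2: Shearing.}
For small $\tau>0$, choose a smooth $\psi:\R\to[0,1]$ which equals $1$ on $U$, vanishes at distance at least $\tau$ from $U$, and is strictly monotone on each of the remaining intervals. The set
\[
 \{t\in I_i:0<\dist(x(t),U)<\tau\}
\]
consists of two intervals adjacent to $J_i$, which we call \emph{collars}. We take $\tau$ so small that $\eta$ is affine on all $2n$ collars. With a primitive $\Psi$ of $\psi$, define
\[
 \eta_\pm:=(x,y,h_\pm),\qquad h_\pm:=z\pm\varepsilon\Psi(x).
\]
The shears $(p_1,p_2,p_3)\mapsto(p_1,p_2,p_3+\lambda\Psi(p_1))$, $\lambda\in\R$, form a smooth ambient isotopy. So $\eta_+$ and $\eta_-$ are smooth embeddings representing $K$. The derivatives
\[
 h_\pm'=z'\pm\varepsilon\psi(x)x'
\]
behave as follows.
\begin{itemize}
 \item On $J_i$, they are nonzero and have the sign of $\pm x'$, by \eqref{eq:inside}.
 \item Outside the $J_i$ and the collars, both are nonzero and have the sign of $z'$. On $A$ this follows from \eqref{eq:outside}; at the other points $\psi(x)=0$ and $z'\neq0$.
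 \item On each collar, both are strictly monotone, since $x'\neq0$ and $z'$ are constant there.
\end{itemize}
Thus $h_+'$ and $h_-'$ have equal signs at one end of each collar and opposite signs at the other end. Exactly one of them vanishes in the collar, and it does so once, changing sign. Consequently $h_+$ and $h_-$ together have exactly $2n$ critical points, all strict extrema. Maxima and minima alternate on $\T$, so
\[
 n=\mu[\eta_+,v]+\mu[\eta_-,v]\ge2\bri(K).\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Milnor's inequality}

It remains to integrate over $v$ using the spherical Crofton formula \cite[Lemma~4.5]{Sullivan}. We need only the inequality
\begin{equation}\label{eq:crofton}
 \int_{\Sph}\#Z_v\,dA(v)\le4\TC[\gamma],
\end{equation}
where $dA$ is the area measure.

Since $Z_v$ includes zeros without a sign change, we recall why \eqref{eq:crofton} holds. The directions $v$ with $\langle p,v\rangle\langle q,v\rangle<0$ form a set of area $4d_{\Sph}(p,q)$. By taking fine partitions of a closed arc $I\subset\T$, we see that the directions for which $\langle T,v\rangle$ takes both signs on $I$ have area at most four times the length of $T|_I$. Any other $v$ with $Z_v\cap I\ne\emptyset$ lies on the boundary of one of the convex cones $\{w:\pm\langle T,w\rangle\ge0\text{ on }I\}$, hence in a null set. Summing over the dyadic arcs of one generation and applying Fatou's lemma gives \eqref{eq:crofton}.

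\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
By Theorem~\ref{thm:pointwise} and \eqref{eq:crofton}, $4\TC[\gamma]\ge4\pi\cdot2\bri(K)$.
\end{proof}

\begin{remark}
The crookedness estimate \cite[Theorem~1.4]{Miura} follows as well. Let $\TC[\gamma]<\infty$. For almost every $v$, the set $Z_v$ is finite, and then $2\mu[\gamma,v]\le\#Z_v$. Milnor's formula $\int_{\Sph}\mu[\gamma,v]\,dA=2\TC[\gamma]$ \cite[Theorem~3.1]{Milnor} and \eqref{eq:crofton} force equality almost everywhere. Hence $\mu[\gamma,v]\ge\bri(K)$ for almost every $v$.
\end{remark}

\section{Circular elastic knots}\label{sec:circle}

Put $k:=2\pi\bri(K)$. If $\eta$ is a regular $H^2$ embedding representing $K$, then by \eqref{eq:classical}
\[
 k\le\int_\eta|\kappa|\,ds=\int_\T\frac{|\eta'\times\eta''|}{|\eta'|^2}\,dt\le\int_\T\frac{|\eta''|}{|\eta'|}\,dt.
\]
The Cauchy--Schwarz inequality now gives both \eqref{eq:key} and
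\begin{equation}\label{eq:LB}
 \Len[\eta]\B[\eta]\ge k^2.
\end{equation}

\subsection{Perturbations below the thickness}

The first lemma rests on a weak form of a known chord--arc estimate \cite[Lemma~5]{CKS}, whose proof we include.

\begin{lemma}\label{lem:perturb}
Let $\gamma\in\CK$ and $0<\delta\le\min\{\Delta[\gamma],\frac12\}$. If $\varphi\in H^2(\T;\R^3)$ and $\|\varphi'\|_\infty<\delta$, then $\gamma+\varphi$ is a regular embedding representing $K$.
\end{lemma}

\begin{proof}
Fix $s\in\T$ and let $u(t):=|\gamma(t)-\gamma(s)|$. For $t\ne s$ we have $u'(t)=\cos\alpha$, where $\alpha$ is the angle between $\gamma(t)-\gamma(s)$ and $\gamma'(t)$. Applying \eqref{eq:rad} to $\gamma(s),\gamma(t),\gamma(t')$ and letting $t'\to t$ gives $2\delta\sin\alpha\le u(t)$. Hence $|u'|\ge\frac12$ wherever $0<u\le\delta$.

Starting from such a point $t$, move in the direction in which $u$ decreases. Then $u$ keeps decreasing at rate at least $\frac12$ until it vanishes, which happens only at $s$. So $d(s,t)\le2u(t)$ whenever $u(t)\le\delta$. For all $s,t$ we conclude that
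\[
 |\gamma(t)-\gamma(s)|\ge\min\{\delta,\tfrac12d(s,t)\}\ge\delta\,d(s,t).
\]
Thus $\gamma+\lambda\varphi$ is regular and injective for all $\lambda\in[0,1]$, and $C^1$-stability applies.
\end{proof}

The central estimate says that a thick knot which nearly attains \eqref{eq:LB} nearly solves the linear equation $\gamma''''+k^2\gamma''=0$.

\begin{proposition}\label{prop:linear}
Let $\gamma\in\CK$, $M>0$, and $0<\delta\le\frac12$. Suppose that $\Delta[\gamma]\ge\delta$ and $\B[\gamma]\le k^2+M\delta^2$. Then
\begin{equation}\label{eq:linear}
 \left|\int_\T\bigl(\langle\gamma'',\varphi''\rangle-k^2\langle\gamma',\varphi'\rangle\bigr)\,dt\right|
 \le C\delta\|\varphi''\|_{L^2}
\end{equation}
for all $\varphi\in H^2(\T;\R^3)$, where $C$ depends only on $k$ and $M$.
\end{proposition}

\begin{proof}
Normalize $\|\varphi''\|_{L^2}=1$. Then $\|\varphi'\|_\infty\le1$, because $\varphi'$ has mean zero. The numbers $P:=\int_\T\langle\gamma'',\varphi''\rangle\,dt$ and $Q:=\int_\T\langle\gamma',\varphi'\rangle\,dt$ are bounded in terms of $k$ and $M$.

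For $\lambda=\pm\delta/2$, the curve $\eta:=\gamma+\lambda\varphi$ represents $K$ by Lemma~\ref{lem:perturb}. Since $|\gamma'|=1$ and $|\eta'|\ge\frac34$, expansion in $\lambda$ gives
\[
 \int_\T|\eta''|^2\,dt\le k^2+2\lambda P+C\delta^2,\qquad
 \int_\T|\eta'|^{-2}\,dt\le1-2\lambda Q+C\delta^2.
\]
Multiplying these bounds and using \eqref{eq:key}, we obtain
\[
 k^2\le k^2\pm\delta(P-k^2Q)+C\delta^2.
\]
The two signs together give $|P-k^2Q|\le C\delta$.
\end{proof}

\subsection{Thin braids}

The comparison curves are those of \cite[Section~4]{RvM1}. We verify the two estimates directly.

\begin{lemma}\label{lem:braid}
Suppose that $\bri(K)=\bra(K)=a$. There is $C>0$ such that for every $\rho\in(0,1]$ some curve in $\CK$ satisfies $\B\le k^2+C\rho^2$ and $\Rop\le C/\rho$.
\end{lemma}

\begin{proof}
Identify $\R^3$ with $\Cx\times\R$, and recall that $k=2\pi a$. A closed $a$-braid representing $K$ can be written as the member $\eta_1$ of the family
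\[
 \eta_\rho(t):=\bigl((1+\operatorname{Re}(\rho f(t)))e^{ikt},\ \operatorname{Im}(\rho f(t))\bigr),
 \qquad\rho\in\Cx,\quad|\rho|\le1,
\]
where $f:\T\to\Cx$ is smooth and $|f|\le\frac12$. With $r:=1+\operatorname{Re}(\rho f)\ge\frac12$, we have $|\eta_\rho'|\ge k/2$ and
\begin{equation}\label{eq:chord}
 |\eta_\rho(s)-\eta_\rho(t)|^2=4r(s)r(t)\sin^2(\pi a(s-t))+|\rho|^2|f(s)-f(t)|^2.
\end{equation}
As $\eta_1$ is injective, the sine and $f(s)-f(t)$ do not both vanish when $s\ne t$. So $\eta_\rho$ is an embedding for every $\rho\ne0$. It represents $K$, because the punctured disk is connected.

The smooth function $\rho\mapsto\Len[\eta_\rho]\B[\eta_\rho]$ on $[-1,1]$ equals $k^2$ at $0$, and it is at least $k^2$ elsewhere by \eqref{eq:LB}. Its derivative at $0$ therefore vanishes, and $\Len[\eta_\rho]\B[\eta_\rho]\le k^2+C\rho^2$.

Now let $\rho\in(0,1]$. By \eqref{eq:chord} and compactness, there is $c>0$ independent of $\rho$ with
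\[
 |\eta_\rho(s)-\eta_\rho(t)|\ge
 \begin{cases}
  d(s,t)&\text{if }d(s,t)\le\frac1{4a},\\
  c\rho&\text{if }d(s,t)\ge\frac1{4a}.
 \end{cases}
\]
Consider three distinct points of $\eta_\rho$. If two of their parameters are at least $\frac1{4a}$ apart, the circumradius is at least $c\rho/2$. Otherwise the parameters can be written as $t_1<t_2<t_3<t_1+\frac1{4a}$. The difference quotients of $\eta_\rho$ over $[t_1,t_2]$ and $[t_2,t_3]$ then have norm at least $1$ and differ by at most $N(t_3-t_1)$, where $N:=\max_\rho\|\eta_\rho''\|_\infty$. The sine of the angle between them is thus at most $N(t_3-t_1)$, and by \eqref{eq:rad} the circumradius is at least $1/(2N)$.

Since the lengths are bounded, $\Rop[\eta_\rho]\le C/\rho$. Finally, rescale $\eta_\rho$ to length one and parametrize it by arclength. This changes neither $\Len\B$ nor $\Rop$.
\end{proof}

\subsection{Completion of the proof of the circular elastic knot theorem}

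\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\vartheta\le1$, and let $\gamma_\vartheta$ minimize $\E_\vartheta$ in $\CK$. Lemma~\ref{lem:braid} with $\rho=\vartheta^{1/3}$ gives a constant $C_0\ge2$ such that
\[
 \B[\gamma_\vartheta]+\frac{\vartheta}{\Delta[\gamma_\vartheta]}\le k^2+C_0\vartheta^{2/3}.
\]
In particular, translates of the $\gamma_\vartheta$ are bounded in $H^2$ and hence precompact in $C^1$, so elastic knots exist. Since $\B[\gamma_\vartheta]\ge k^2$ by \eqref{eq:LB}, Proposition~\ref{prop:linear} applies to $\gamma_\vartheta$ with $\delta=\vartheta^{1/3}/C_0$ and $M=C_0^3$.

Let $\gamma$ be any elastic knot for $K$. For smooth $\varphi$, integrate by parts in \eqref{eq:linear} and pass to the limit to obtain
\[
 \int_\T\langle\gamma,\varphi''''+k^2\varphi''\rangle\,dt=0.
\]
Hence the Fourier coefficients of $\gamma$ satisfy $n^2(n^2-a^2)\hat\gamma(n)=0$ for all $n\in\Z$. This means that
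\[
 \gamma(t)=p+k^{-1}(e_1\cos kt+e_2\sin kt)
\]
for some $p,e_1,e_2\in\R^3$. The condition $|\gamma'|\equiv1$ says that $e_1,e_2$ are orthonormal. So $\gamma$ is an $a$-fold covered circle of length one, and any two such curves differ by a Euclidean isometry.
\end{proof}

\begin{remark}
The proof also gives a rate: $\gamma_\vartheta$ lies within $H^2$-distance $C\vartheta^{1/3}$ of a unit-speed $a$-fold covered circle. To see this, let $w$ be $\gamma_\vartheta$ with the Fourier modes $0,\pm a$ removed. Test \eqref{eq:linear} with the function obtained from $w$ by reversing the signs of the modes $0<|n|<a$. Since $|1-a^2/n^2|\ge1/(a+1)$ for $n\ne0,\pm a$, we get $\|w\|_{H^2}\le C\vartheta^{1/3}$. The speed of $\gamma_\vartheta-w$ is then $1+O(\vartheta^{1/3})$ uniformly, so its coefficient vectors $e_1,e_2$ are within $O(\vartheta^{1/3})$ of an orthonormal pair.
\end{remark}

\end{document}
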